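\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Revolutionaries and spies on dense random graphs]{Revolutionaries and spies on dense random graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the game of Revolutionaries and Spies, $r$ revolutionaries move on a graph and try to gather $m$ of their number at a vertex with no spy. Mitsche and Pra\l{}at found the order of the number of spies needed to stop them on $G(n,p)$ when the average degree is at least $n^{1/2+\eps}$. We give a short, self-contained proof of their result, with one strategy and one union bound for each team. The proof also improves the constants and turns one asymptotic formula into an exact one.
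\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How many mobile guards does it take to protect a network from intruders who are dangerous only when they act together? Beck's game of Revolutionaries and Spies (see~\cite{BCPWZ}) makes this question precise. First $r$ \emph{revolutionaries}, and then $s$ \emph{spies}, are placed on the vertices of a graph $G$, with any number allowed on a vertex. In every later round the revolutionaries move and the spies reply, each individual crossing at most one edge. Nothing is hidden from either team. A vertex holding at least $m$ revolutionaries hosts a \emph{meeting}. The revolutionaries win if some round, possibly the initial one, ends with a meeting at a vertex holding no spy.

The \emph{spy number} $\sigma(G,r,m)$ is the least $s$ for which the spies can avoid losing. We assume throughout that $1\le m\le r$. The revolutionaries may open with as many meetings as possible, while the spies may shadow all but $m-1$ revolutionaries or fill the graph. Hence
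\begin{equation}\label{eq:trivial}
\min\{|V(G)|,\lfloor r/m\rfloor\}\le\sigma(G,r,m)\le\min\{|V(G)|,r-m+1\}.
\end{equation}
Trees attain the lower bound~\cite{CSW}, and certain split graphs attain the upper one~\cite{BCPWZ}.

\bigskip

Our setting is the random graph $G(n,p)$, in which each pair of $n$ vertices is an edge independently with probability $p=p(n)\in(0,1)$. An event holds \emph{asymptotically almost surely} (\emph{a.a.s.}) if its probability tends to $1$ as $n\to\infty$. Put
$$
q=1-p\qquad\text{and}\qquad \LL n=\log_{1/q}n .
$$
Thus $q^{\LL n}=1/n$ and $p\,\LL n\le\log n$. Also, $\LL n\to\infty$ if $p$ is bounded away from $1$.

\bigskip

Butterfield, Cranston, Puleo, West, and Zamani~\cite{BCPWZ} showed that, for constant $p$ and $m$, the upper bound in~\eqref{eq:trivial} is a.a.s.\ attained when $r$ is below a small multiple of $\log n$, whereas $O(r/m)$ spies suffice when $r$ is above a large multiple. Mitsche and Pra\l{}at~\cite{MP} settled the order of the spy number for all $r$ and $m$ when $np\ge n^{1/2+\eps}$. We know of no other proof of their result, and our purpose is to give a simpler one. We begin with the upper bound, which is~\cite[Theorem~1.1]{MP} with $6$ in place of $2(2+\sqrt2+\eps)>6.8$.

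\begin{theorem}\label{thm:upper}
Fix $\eps>0$ and let $G\in G(n,p)$, where $p<1-\eps$. Then a.a.s., for all $r$ and $m$,
$$
\sigma(G,r,m)\le \frac rm+6\,\LL n .
$$
\end{theorem}

A single lower bound covers the whole dense range.

\begin{theorem}\label{thm:lower}
Fix $\eps>0$, $\eta\in(0,1/2]$, and $c\in(0,2\eta)$. Let $r=r(n)$, $m=m(n)$, and $G\in G(n,p)$, where $p=n^{-1/2+\eta+o(1)}<1-\eps$. Then a.a.s.
$$
\sigma(G,r,m)\ge\min\{r-m,\;c\,\LL n\}+1 .
$$
\end{theorem}

The two theorems and~\eqref{eq:trivial} immediately give the main result.

\begin{corollary}\label{cor:dense}
Under the assumptions of Theorem~\ref{thm:lower}, a.a.s.
$$
\sigma(G,r,m)=
\begin{cases}
r-m+1 & \text{if } r-m\le c\,\LL n,\\
\Theta(\LL n) & \text{if } r-m>c\,\LL n \text{ and } r/m=O(\LL n),\\
(1+o(1))\min\{r/m,n\} & \text{if } r/m\gg\LL n.
\end{cases}
$$
\end{corollary}

Theorem~1.2 and Corollary~1.3 of~\cite{MP} concern $p=n^{-1/3+\eta'+o(1)}$ with $0<\eta'\le1/3$. They follow on taking $\eta=\eta'+1/6$ and $c=2.99\eta'<2\eta$. Theorem~1.4 of~\cite{MP} follows on taking $\eta\le1/6$ and $c=1.99\eta$, and its estimate $(1+o(1))(r-m)$ becomes the exact value $r-m+1$. (The minimum with $n$ in the last case is left implicit in~\cite{MP}.) We do not treat the partial results of~\cite{MP} on lower bounds for sparser graphs.

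\bigskip

Let us say where the savings come from. The upper bound in~\cite{MP} combines two probabilistic lemmas, three teams of spies, a schedule on which two of the teams relieve each other, and an optimization of constants. We keep from that proof the use of Hall's theorem and of a set $A$ that is always occupied. However, a spy leaving $A$ is now replaced by any spy able to step in, so there is only one team. Moreover, $A$ comes from an extremal choice that works in every graph. The only probabilistic input is a one-line estimate, the balanced case of the computation in~\cite[Lemma~2.1]{MP}. The extremal choice adapts the standard device of setting aside a maximal non-expanding set; see~\cite{M} or~\cite[Proposition~2.13]{MPY}. Letting guards replace one another is familiar from eternal domination~\cite{KM}, and the symmetric use of Hall's condition from the study of matchings in random bipartite graphs~\cite[Chapter~4]{JLR}.

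For the lower bound we follow~\cite{MP} in enlarging an unguarded group by one revolutionary per round, chosen among several candidates. There the candidates may stand anywhere, and the proof uses two adjacency properties and separate estimates according to the sizes of $p$ and $p(r-m)$. Here the candidates always stand on the same $s+1$ vertices, which are refilled from a common neighbour. If $s$ spies leave $t$ of these vertices unguarded, then they occupy at most $t-1$ other vertices. This makes the union bound cheap enough to handle all cases together. A fixed starting set was suggested for small $r$ in the introduction of~\cite{MP}, and spies on and off such a set are counted in the split graph example of~\cite{BCPWZ}. Refilling is what allows $r$ to be arbitrary, even larger than $n$.

\section{Proofs}\label{sec:proofs}

For $X\subseteq V(G)$, let $N[X]$ consist of the vertices of $X$ and their neighbours. A \emph{hole} (a bipartite hole, in the language of~\cite{MY}) is a pair $(X,Y)$ of disjoint, possibly empty, vertex sets with no edge between them. Let $h(G)$ be the maximum of $\min\{|X|,|Y|\}$ over all holes. Thus every hole has a side with at most $h(G)$ vertices.

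\subsection{Proof of Theorem~\ref{thm:upper}}

We need just one property of the random graph.

\begin{lemma}\label{lem:holes}
Fix $\eps>0$ and let $G\in G(n,p)$, where $p<1-\eps$. Then a.a.s.\ $h(G)<2\,\LL n$.
\end{lemma}

\begin{proof}
Let $j=\lceil2\,\LL n\rceil$. A hole with both sides of size $j$ exists with probability at most
$\binom nj^2q^{j^2}\le (n^2q^j)^j/(j!)^2\le 1/(j!)^2=o(1)$.
\end{proof}

The rest of the argument is deterministic.

\begin{lemma}\label{lem:move}
Let $G$ be a graph with at least $3h$ vertices, where $h=h(G)$. There is a set $A$ of $3h$ vertices with the following property. Whenever $M,M'\subseteq V(G)\setminus A$ have the same size, spies standing one on each vertex of $A\cup M$ can occupy $A\cup M'$ in a single move.
\end{lemma}

\begin{proof}
Among the holes $(B,C)$ with $|B|+|C|=3h$ and $|B|\le h$, choose one with $|B|$ as large as possible. Such holes exist, since $B$ may be empty. Put $A=B\cup C$.

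Let $|M|=|M'|=k$. The spies on $B$ stay where they are. Suppose that the others cannot move from $C\cup M$ to $C\cup M'$. By Hall's theorem, some $X\subseteq C\cup M$ satisfies $|N[X]\cap(C\cup M')|<|X|$. Setting $Y=(C\cup M')\setminus N[X]$, we obtain a hole $(X,Y)$ with
$$
X\subseteq C\cup M,\qquad Y\subseteq C\cup M',\qquad |X|+|Y|>|C|+k .
$$
These conditions force $X$ and $Y$ to be non-empty. They are symmetric in $(X,M)$ and $(Y,M')$, so we may assume that $|X|\le h$.

Now $(B\cup X,\;C\cap Y)$ is also a hole. As $X$ is disjoint from $B$,
$$
|B\cup X|+|C\cap Y|\ge|B|+|X|+|Y|-k>|B|+|C|=3h .
$$
Since $|B\cup X|\le2h$, we get $|C\cap Y|>h$, and therefore $|B\cup X|\le h$ by the definition of $h$. Delete vertices from $C\cap Y$ until the two sides have total size $3h$. The resulting hole contradicts the maximality of $|B|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:holes}, it is enough to show that every graph $G$ satisfies
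$$
\sigma(G,r,m)\le\lfloor r/m\rfloor+3h(G).
$$
Put $k=\lfloor r/m\rfloor$. If $|V(G)|\le k+3h(G)$, the spies fill the graph. Otherwise, take $A$ from Lemma~\ref{lem:move}. At most $k$ vertices host meetings at any time. So at each of their turns the spies can choose a $k$-set $M\subseteq V(G)\setminus A$ such that $A\cup M$ contains all these vertices. They then occupy $A\cup M$, directly in the initial round and by Lemma~\ref{lem:move} in every later one.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $s\ge0$ be an integer. An \emph{$s$-base} in $G$ consists of a vertex $w$, a set $R$ of $s+1$ neighbours of $w$, and a set $Z$ of more than $s$ vertices, with the following adjacency property.
\begin{itemize}
\item[$(*)$] For every $s$-set $S\subseteq V(G)$ and every $v\in Z\setminus S$, some $z\in Z\setminus N[S]$ is adjacent both to $v$ and to a vertex of $R$.
\end{itemize}

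\begin{lemma}\label{lem:strategy}
If $G$ has an $s$-base and $s\le r-m$, then $\sigma(G,r,m)\ge s+1$.
\end{lemma}

\begin{proof}
We show how to beat at most $s$ spies. Place one revolutionary on each vertex of $R$, and the other $r-s-1\ge m-1$ on $w$. Once the spies are placed, choose a vertex $v\in Z$ with no spy, and regard it as holding an empty \emph{group} of revolutionaries.

Suppose that a round begins with the group at a vertex $v\in Z$ holding no spy, and with a further revolutionary on each vertex of $R$. Take an $s$-set $S$ that contains the positions of all the spies but not $v$. Let $z$ be given by $(*)$, and let $u\in R$ be adjacent to $z$. The group moves to $z$, where the revolutionary from $u$ joins it. At the same time a revolutionary from $w$, if any is left, moves to $u$. No spy can reach $z$ in reply, because $z\notin N[S]$.

The supply at $w$ refills $R$ at least $m-1$ times, so this step can be performed $m$ times. The group is then an unguarded meeting.
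\end{proof}

It remains to find a base in the random graph.

\begin{lemma}\label{lem:base}
Let $G$ and $c$ be as in Theorem~\ref{thm:lower}, and let $s=s(n)$ be an integer with $0\le s\le c\,\LL n+1$. Then a.a.s.\ $G$ has an $s$-base.
\end{lemma}

\begin{proof}
Since $q>\eps$ and $c<1$, we have
\begin{equation}\label{eq:s}
q^s\ge\eps n^{-c}\qquad\text{and}\qquad p(s+1)\le\log n+2 .
\end{equation}
As $np^2=n^{2\eta+o(1)}$, it follows that $s+1=o(np)$. Fix a set $Z$ of $\lfloor n/2\rfloor$ vertices and a vertex $w\notin Z$, and expose $G-Z$. The degree of $w$ in $G-Z$ is binomial with mean $(1+o(1))np/2$, so by Chebyshev's inequality it is a.a.s.\ at least $s+1$. Condition on such an outcome and choose a set $R$ of $s+1$ neighbours of $w$ outside $Z$. All pairs meeting $Z$ are still unexposed.

Consider a pair $(S,v)$ as in $(*)$, and put $t=|R\setminus S|$. Since $|R|=|S|+1$, we have $1\le t\le s+1$ and $|S\setminus R|=t-1$. The pair is determined by $R\setminus S$, $S\setminus R$, and $v$. Hence at most $n^t\cdot n^{t-1}\cdot n=n^{2t}$ pairs have a given value of $t$.

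For large $n$ there are at least $n/3$ vertices $z\in Z\setminus(S\cup\{v\})$. Each is adjacent to $v$, to some vertex of $R\setminus S$, and to no vertex of $S$ with probability
$$
p\,(1-q^t)\,q^s\ \ge\ p\cdot\frac{pt}{1+pt}\cdot q^s\ \ge\ t\cdot\frac{\eps p^2n^{-c}}{\log n+3},
$$
where we used $q^t\le e^{-pt}\le1/(1+pt)$ and~\eqref{eq:s}. These events are independent, since they involve disjoint sets of potential edges. So, for large $n$, the probability that $(*)$ fails for $(S,v)$ is at most
$$
\exp\left(-t\cdot\frac{\eps p^2n^{1-c}}{3(\log n+3)}\right)=\exp\left(-t\,n^{2\eta-c+o(1)}\right)\le n^{-3t},
$$
where the $o(1)$ term does not depend on $t$. Altogether, $(*)$ fails with probability at most $\sum_{t\ge1}n^{2t}n^{-3t}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemmas~\ref{lem:base} and~\ref{lem:strategy} with $s=\min\{r-m,\lceil c\,\LL n\rceil\}$.
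\end{proof}

\end{document}
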